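\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\APX}{\textsf{APX}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\Wone}{\textsf{W[1]}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title{On finding $k$ pairwise crossing curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Middendorf and Pfeiffer (1992) showed that a largest set of pairwise intersecting curves in the
plane is \NP-hard to find. Their proof, like the later ones for special kinds of curves, produces
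cliques of linear size. It leaves open whether $k$ pairwise intersecting curves can be found in time
$f(k)\,n^{O(1)}$, that is, whether $k$-clique is fixed-parameter tractable on string graphs.

We answer this question in the negative, unless $\FPT=\Wone$. The problem is \Wone-complete even when
the curves are given, are $x$-monotone, cross pairwise at most once, and each is a straight segment
bent at most once by an arbitrarily small angle. Under the Exponential Time Hypothesis, no algorithm
solves it in time $f(k)\,n^{o(k/\log k)}$. Hence exhaustive search is optimal up to a logarithmic
factor in the exponent. Under the Parameterized Inapproximability Hypothesis, the problem also has no
fixed-parameter approximation scheme.

All these results come from one reduction, which turns a binary constraint satisfaction problem with
$q$ constraints into a family of curves whose $12q$-cliques correspond to the satisfying assignments.
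\end{abstract}

\tableofcontents

\section{Introduction}

The intersection graph of a family of sets has one vertex for each set, and two vertices are adjacent
when their sets meet. For curves in the plane, a clique of this graph is a collection of pairwise
intersecting curves. Such collections appear, for instance, in graph drawing, where a drawing is
called \emph{$k$-quasi-planar} if no $k$ of its edges cross pairwise. We are interested in how hard
it is to find one of a prescribed size. We first recall the relevant classes of graphs.

\emph{String graphs} are the intersection graphs of arbitrary curves in the plane. If the curves are
graphs of continuous functions on one common interval, we get exactly the co-comparability
graphs~\cite{GRU83}, in which a maximum clique can be found in polynomial time. In general the
maximum clique problem is \NP-hard~\cite{MP92}. Bonnet and Rz\k{a}\.zewski~\cite{BR19} proved that it
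has no $2^{o(n)}$-time algorithm on string graphs under the Exponential Time Hypothesis (ETH).

\emph{Segment graphs} arise when all the curves are straight. Kratochv\'il and
Ne\v{s}et\v{r}il~\cite{KN90} asked for the complexity of the maximum clique problem in this class.
Cabello, Cardinal, and Langerman~\cite{CCL13} showed that it is \NP-hard, already for rays.

\emph{Pseudo-segments} and \emph{one-bend curves} relax straightness in two different ways. In a
family of pseudo-segments, two curves have at most one common point, and they cross there. A one-bend
curve consists of at most two straight pieces. The \NP-hardness proof of Middendorf and
Pfeiffer~\cite{MP92} uses axis-parallel one-bend curves. Keil, Mondal, Moradi, and
Nekrich~\cite{KMMN22} proved \APX-hardness for one-bend curves that start on a common line.

\subsection{Cliques of a prescribed size}

The \emph{$k$-clique problem} asks whether a graph has a clique on $k$ vertices, where $k$ is the
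parameter. Exhaustive search takes $n^{k+O(1)}$ time. The hardness results above do not tell us
whether this can be improved for curves. They reduce from satisfiability, or they represent the
complement of an even subdivision of a graph. In both cases the clique that is sought contains a
constant fraction of all the vertices. Bonnet, Grelier, and Miltzow~\cite{BGM20} list the existence
of an \FPT\ algorithm for segment graphs as open. As far as we know, neither an \FPT\ algorithm nor
\Wone-hardness has been published for string graphs, for pseudo-segments, or for one-bend curves. We
study the question in its general form.

\begin{quote}
Given $n$ curves in the plane and an integer $k$, can we decide in time $f(k)\,n^{O(1)}$ whether some
$k$ of the curves intersect pairwise?
\end{quote}

\heading{Motivation.}
There are good reasons to expect a positive answer, since string graphs without dense subgraphs are
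very restricted. A string graph with no $K_{t,t}$ subgraph has $O(nt\log t)$ edges~\cite{Lee17}. A
string graph with no $k$-clique has chromatic number $(\log n)^{O(\log k)}$~\cite{FP14}, and factors
of this size are harmless in \FPT\ algorithms. Even if the answer is negative, one might hope that the
geometry of the plane gives a square-root speed-up. This is what happens for the complementary
problem: finding $k$ pairwise \emph{disjoint} polygonal curves is \Wone-hard~\cite{Mar06}, but it can
be done in time $n^{O(\sqrt k)}$, where $n$ is the size of the input~\cite{MP15}. We show that neither
hope is realized for cliques.

\subsection{Our results}

Our lower bounds hold for a class that lies just above the segment graphs. Fix any constant
$\theta>0$. We call a family of curves \emph{nearly straight} if it is a family of $x$-monotone
pseudo-segments, each curve has at most one bend, and all slopes lie in $(-\theta,\theta)$. All the
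bounds below hold even when the curves are part of the input. Table~\ref{tab:results} compares them
with earlier work.

\begin{itemize}
\item \emph{The reduction.} In Section~\ref{sec:hard} we turn a binary constraint satisfaction problem
with $q$ constraints into a nearly straight family whose $12q$-cliques are in bijection with the
satisfying assignments (Theorem~\ref{thm:reduction}). The geometry is prepared in
Sections~\ref{sec:bundles} and~\ref{sec:family}.

\item \emph{$k$-clique.} The $k$-clique problem is \Wone-complete for nearly straight families, and
under ETH it cannot be solved in time $f(k)\,n^{o(k/\log k)}$ (Theorem~\ref{thm:main}). The same
therefore holds for string graphs, for pseudo-segments, and for one-bend curves. Reading the curves
as the edges of a matching, we see that it is just as hard to test whether a given simple drawing is
$k$-quasi-planar.

\item \emph{Maximum clique.} Under ETH, there is no $2^{o(n)}$-time algorithm for nearly straight
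families (Corollary~\ref{cor:exp}). This extends the bound of~\cite{BR19} to pseudo-segments.

\item \emph{Approximation.} In Section~\ref{sec:gap} we show that the reduction preserves gaps. Under
the Parameterized Inapproximability Hypothesis, this rules out a fixed-parameter approximation scheme
(Theorem~\ref{thm:gap}).
\end{itemize}

We do not decide the case of straight segments. Lemma~\ref{lem:oneside} explains why our method
needs the bend.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
curves & maximum clique & $k$-clique\\\hline
functions on a common interval & polynomial~\cite{GRU83} & polynomial\\
segments & \NP-hard~\cite{CCL13} & asked in~\cite{BGM20}\\
pseudo-segments & \NP-hard~\cite{CCL13}, \textbf{no $2^{o(n)}$} & \textbf{\Wone-complete}\\
one-bend curves & \APX-hard~\cite{KMMN22} & \textbf{\Wone-complete}\\
arbitrary curves & no $2^{o(n)}$~\cite{BR19} & \textbf{\Wone-complete}
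\end{tabular}
\caption{The clique problem for curves. The entries in bold are proved here. The bounds
``no $2^{o(n)}$'' assume ETH.}
\label{tab:results}
\end{table}

\heading{Related techniques.}
Encoding a value by one of many slightly shifted copies of an object is standard in geometric
\Wone-hardness proofs~\cite{Mar06}. So is the use of inequalities between such values, as in the grid
tiling problem of Marx and Sidiropoulos~\cite{MS14}. The difficulty for cliques is that all the
objects which should \emph{not} constrain each other have to cross. To make one curve cross all
members of a family but one, we use two known devices. The first is to cross a prefix of the family in
one place and a suffix in another place, where the order of the family is reversed. It was used by
Francis, Gon\c{c}alves, and Ochem~\cite{FGO15} for multiple intervals, by Chaplick, T\"opfer,
Voborn\'ik, and Zeman~\cite{CTVZ21} for $H$-graphs, and by Keil et al.~\cite{KMMN22} for one-bend
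curves. The second is to stop a curve at its last crossing with the family, in the spirit of the ray
construction of~\cite{CCL13}. What is new is a configuration of six curves in which these devices
let one curve be touched from both sides, while both of its own ends remain free to touch other
curves. Such a curve can store an arbitrary binary constraint.

\heading{Open problems.}
We state the remaining questions next to the results that they concern.

\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$, and $\omega(G)$ is the clique number of a graph $G$. For the classes
\FPT\ and \Wone\ and for ETH we refer to~\cite{CFK15}. The letter $f$ in a running time stands for an
arbitrary computable function.

From now on, a \emph{curve} $\gamma$ is the graph of a continuous piecewise linear function
$f_\gamma$ with at most two pieces, defined on a closed bounded interval. Its endpoints and its bend
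have rational coordinates. Two curves \emph{cross} at a point if it is interior to a piece of each of
them and the two pieces have different slopes. We often use the following fact. If two curves have
exactly one common point and cross there, then the same holds after any sufficiently small change of
their endpoints and bends, and the crossing moves only a little.

An instance of \emph{binary CSP} has a set of variables with the domain $[N]$, and $q\ge1$
constraints. Let $J=\{\pm1,\dots,\pm q\}$. For $j\in[q]$, the $j$th constraint consists of two
variables $v_j,v_{-j}$ and a relation $S_j\subseteq[N]^2$. An assignment $\varphi$ satisfies it if
$(\varphi(v_j),\varphi(v_{-j}))\in S_j$. We put $S_{-j}=\{(w,u):(u,w)\in S_j\}$, so that the same
condition can be written with $-j$ in place of $j$. The \emph{occurrences} of a variable $v$ are the
indices $j\in J$ with $v_j=v$. We assume that every variable has an occurrence.

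\begin{lemma}[Marx~\cite{Mar10}, see also~\cite{KMPS24}]\label{lem:marx}
Under ETH, no algorithm decides the satisfiability of binary CSP in time
$f(q)\,N^{o(q/\log q)}$.
\end{lemma}

\section{From contacts to inequalities}\label{sec:bundles}

In this section we reduce our task to the construction of a small family of curves, which depends
only on the pattern of the constraints. Each of its curves is then replaced by a bundle of disjoint
copies, one for each value.

A finite set $\Gamma$ of curves is a \emph{touching family} if any two of its curves have exactly one
common point, this point is not a bend of either curve, and one of the following holds:
\begin{itemize}
\item[(i)] the two curves cross at this point, or
\item[(ii)] the point is an endpoint of one curve $\gamma$, it is an interior point of the other curve
$\gamma'$, and it lies on no third curve.
\end{itemize}
In case (ii) we speak of a \emph{contact} and write $\gamma\to\gamma'$. Its \emph{side} is $s=+1$ if
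$\gamma$ lies above $\gamma'$ near the common point, and $s=-1$ if $\gamma$ lies below $\gamma'$.

Suppose that we are given, for every $\gamma\in\Gamma$, a finite set $X_\gamma$ with an injective
\emph{height} function $h\colon X_\gamma\to\mathbb Q$. Suppose also that we are given, for every
contact $\gamma\to\gamma'$, a \emph{threshold} function
$t_{\gamma\gamma'}\colon X_\gamma\to\mathbb Q\setminus h(X_{\gamma'})$. The \emph{bundle graph} of
these data has the disjoint union of the sets $X_\gamma$ as its vertex set. Each $X_\gamma$ is
independent. If $\gamma$ and $\gamma'$ cross, then all edges between $X_\gamma$ and $X_{\gamma'}$ are
present. If $\gamma\to\gamma'$ is a contact with side $s$, then $a\in X_\gamma$ and $b\in X_{\gamma'}$
are adjacent if and only if
\begin{equation}\label{eq:adj}
s\cdot h(b)>s\cdot t_{\gamma\gamma'}(a).
\end{equation}

\begin{lemma}\label{lem:bundle}
Every bundle graph is the intersection graph of a nearly straight family. This family can be computed
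in polynomial time from $\Gamma$, the heights, and the thresholds.
\end{lemma}

\begin{proof}
After scaling by a positive number, all heights and thresholds lie in $[-1,1]$. For every contact
$\gamma\to\gamma'$, prolong the last piece of $\gamma$ a little beyond $\gamma'$. The point of contact
lies on no third curve, so short prolongations create no new common points. Any two prolonged curves
now have exactly one common point and cross there. We keep the notation $f_\gamma$ for the prolonged
functions.

Let $\delta>0$ be small. To $a\in X_\gamma$ we assign the graph of $f_\gamma+\delta h(a)$. Curves
assigned to the same set $X_\gamma$ are disjoint, because $h$ is injective. Curves assigned to
different sets cross exactly once, close to the common point of the corresponding members of $\Gamma$.

Now consider a contact $\gamma\to\gamma'$ with side $s$ at a point $z$, and let $a\in X_\gamma$. Near
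$z$, the function
\[
g=s\,\bigl(f_\gamma+\delta h(a)-f_{\gamma'}\bigr)
\]
is linear, and it strictly decreases towards the prolonged end. The curve of $a$ crosses the curve of
$b\in X_{\gamma'}$ at the point where $g=s\delta h(b)$. We cut the curve of $a$ at the point where
$g=s\delta t_{\gamma\gamma'}(a)$ and discard the end beyond it. If~\eqref{eq:adj} holds, then the
crossing with $b$ survives. Otherwise the opposite strict inequality holds, and the two curves become
disjoint. The discarded part lies close to $z$, and $z$ is on no third curve of $\Gamma$. Hence the
cut affects no crossing with a curve outside $X_{\gamma'}$. After all the cuts we have a family of
pseudo-segments that represents the bundle graph.

It remains to fix the small quantities. The conditions on the prolongations and on $\delta$ are
strict inequalities between rational functions of bounded degree, each involving a bounded number of
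coordinates. If the coordinates of $\Gamma$ have $L$ bits, we can therefore choose the lengths of the
prolongations, and then $\delta$, to be $2^{-O(L)}$. Finally, we multiply all $y$-coordinates by a
small positive number to bring the slopes into $(-\theta,\theta)$.
\end{proof}

A clique of size $|\Gamma|$ in a bundle graph picks one element from every $X_\gamma$, subject to one
inequality for each contact. The next lemma is not needed for the reduction, but it shows which
feature of $\Gamma$ can make this choice hard.

\begin{lemma}\label{lem:oneside}
Suppose that, for each $\gamma'\in\Gamma$, all contacts $\gamma\to\gamma'$ have the same side. Then we
can decide in polynomial time whether the bundle graph has a clique of size $|\Gamma|$. The assumption
always holds if the curves of $\Gamma$ are straight.
\end{lemma}

\begin{proof}
Call the element of $X_{\gamma'}$ that maximizes $s\cdot h$ the \emph{best} one, where $s$ is the
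common side of the contacts into $\gamma'$, or $s=1$ if there are none. If the best elements form a
clique, we are done. Otherwise there is a contact $\gamma\to\gamma'$ whose two best elements
$a\in X_\gamma$ and $b\in X_{\gamma'}$ are not adjacent. By~\eqref{eq:adj}, the element $a$ has no
neighbour in $X_{\gamma'}$, so we delete it. We repeat this until a clique is found or some set
becomes empty.

If two segments end on a third one from opposite sides, then they lie in opposite closed half-planes.
They can meet only in their point of contact with the third segment, which (ii) forbids.
\end{proof}

\section{A touching family for every permutation}\label{sec:family}

We now construct touching families in which many curves are touched from both sides, and in which the
contacts follow a prescribed permutation.

\begin{lemma}\label{lem:family}
Given $q$ and a permutation $\pi$ of $J=\{\pm1,\dots,\pm q\}$, we can construct in polynomial time a
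touching family of $12q$ curves $R_j,A_j,B_j,C_j,D_j,E_j$, $j\in J$, whose contacts are exactly
\begin{align*}
&R_j\to A_j, && A_j\to B_j, && B_j\to C_{\pi(j)}, && C_j\to R_j,\\
&R_j\to D_j, && D_j\to E_{-j}, && E_j\to R_j, &&
\end{align*}
for $j\in J$. The contact $C_j\to R_j$ has side $+1$, and the contact $E_j\to R_j$ has side $-1$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.36cm,y=0.19cm,thick]
\draw[very thick] (0,0)--(24,0);
\draw[red] (-2,-6)--(4,12) node[above] {$A$};
\draw[red] (-10,-14)--(8,4);
\draw[red] (-11,-19)--(-4,16) node[above] {$C$} --(12,0);
\draw[blue] (-4,4)--(25,-0.143);
\draw[blue] (-8,8)--(8,-8) node[below] {$E$} --(16,0);
\node[below] at (20,0) {$R$};
\node[red,below right] at (-6,-10) {$B$};
\node[blue,above] at (16,1.2) {$D$};
\foreach \x/\y in {0/0,24/0,-2/-6,-10/-14,8/4,12/0,-4/4,16/0}
  \fill (\x,\y) circle (2pt);
\end{tikzpicture}
\caption{The six templates. A dot marks a point where a template ends on another one. The route
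$R,A,B,C$ returns to $R$ from above, and the route $R,D,E$ returns to $R$ from below.}
\label{fig:templates}
\end{figure}

\begin{proof}
The proof has three parts. We first describe six fixed curves, which we call \emph{templates}. Then we
replace each template by $2q$ pairwise crossing copies. Finally, we choose where the copies end.

\heading{Part 1: The templates.}
The template $T$ is the graph of the function $F_T$ in the following table; see
Fig.~\ref{fig:templates}. The last four columns are used in Part~2. We call $x_T$ the \emph{centre}
of $T$.
\[
\begin{array}{c|c|c|rrrr}
T & F_T(x) & \text{domain} & x_T & \lambda_T & \mu_T & \nu_T\\\hline
R & 0 & [0,24] & 12 & 1 & 6 & 0\\
A & 3x & [-2,4] & 0 & -2 & -4 & 0\\
B & x-4 & [-10,8] & -2 & 1 & 1 & 0\\
C & \min\{5x+36,\ 12-x\} & [-11,12] & 0 & -1 & 1 & 0\\
D & (24-x)/7 & [-4,25] & 24 & -3 & -126 & 0\\
E & \max\{-x,\ x-16\} & [-8,16] & -4 & -4 & 196 & -2
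\end{array}
\]
The next table lists the $x$-coordinates of all common points of two templates. A star means that one
of the two templates ends at that point. The points without a star are crossings.
\[
\begin{array}{c|ccccc}
 & A & B & C & D & E\\\hline
R & 0^* & 4 & 12^* & 24^* & 0^*,\ 16^*\\
A & & -2^* & 3 & 12/11 & 0\\
B & & & -10^*,\ 8^* & 13/2 & 2\\
C & & & & 10 & -6\\
D & & & & & -4^*
\end{array}
\]
The bends $(-4,16)$ of $C$ and $(8,-8)$ of $E$ lie on no other template. The only point on three
templates is the origin, where $R$ ends and where $A$ and $E$ cross. The centre of each template is
interior to one of its pieces and has distance at least $1$ from both ends of its domain.

\heading{Part 2: The copies.}
Let $\eps=c/q^3$, where $c>0$ is a sufficiently small absolute rational constant, and let
$\eta=\eps q$. All $O$-terms below hide absolute constants. Note that
\begin{equation}\label{eq:small}
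\eta\le c,\qquad \eta^2\le c\,\eps,\qquad \eta^3=c\,\eps^2 .
\end{equation}
For a template $T$ and a real number $j$ with $|j|\le q+1$, define
\[
f_{T,j}(x)=F_T(x)+\eps(\lambda_Tj+\nu_T)(x-x_T)+\eps^2\mu_Tj^2 .
\]
For $j\in J$, the curve $T_j$ is a part of the graph of $f_{T,j}$. At the right ends of $A$ and $D$ and
at the left ends of $C$ and $E$, the copies end at the same $x$-coordinate as the template. The other
eight ends are fixed in Part~3, and each of them moves by $O(\eta)$. We have
\begin{equation}\label{eq:diff}
f_{T,i}(x)-f_{T,j}(x)=\eps\,(i-j)\bigl(\lambda_T(x-x_T)+\eps\mu_T(i+j)\bigr).
\end{equation}
So two copies of $T$ have exactly one common point. It has $x$-coordinate $x_T+O(\eta)$, and they
cross there. Near the ends of $T$, the copies are ordered by their indices, in the direction given by
the sign of $\lambda_T(x-x_T)$.

The copies differ from the templates by $O(\eta)$ in value and in slope. Hence copies of different
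templates can meet only in small fixed neighbourhoods of the points listed in Part~1, where they are
straight. For each of the eight pairs of templates without a star, any two copies have exactly one
common point and cross there.

\heading{Part 3: The ends.}
Seven pairs of templates remain. Suppose that $T$ ends on $U$ and lies on side $s$ of $U$ near this
point $z$. The slopes of $T$ and $U$ at $z$ differ by a constant. Therefore, near $z$, the linear
function $s(f_{T,j}-f_{U,i})$ starts positive and strictly decreases towards this end. If $T_j$ ends at
$(x^*,y^*)$, then we get the following rule:
\begin{equation}\label{eq:rule}
\begin{array}{l}
\text{near $z$, the curve $T_j$ crosses $U_i$ if } s\,(f_{U,i}(x^*)-y^*)>0,\\
\text{and it misses $U_i$ if } s\,(f_{U,i}(x^*)-y^*)<0.
\end{array}
\end{equation}
The rule applies whenever $z$ is interior to $U$, which is the case in all its uses below.

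Five of the pairs have a single common point. In each of them, $T$ ends on $U$ at $x=x_U$. Let $m_T$
and $m_U$ be the slopes there, and put
\[
\kappa=\frac{\lambda_T(x_T-x_U)}{m_T-m_U}.
\]
The next table gives the side $s$, the number $\kappa$, and a sign $\sigma$ for each of these pairs.
\[
\begin{array}{c|rrrr|r}
(T,U) & s & \kappa & \lambda_U\kappa & \mu_U & \sigma\\\hline
(R,A) & -1 & -4 & 8 & -4 & +1\\
(A,B) & +1 & -2 & -2 & 1 & +1\\
(C,R) & +1 & -12 & -12 & 6 & +1\\
(R,D) & -1 & -84 & 252 & -126 & +1\\
(D,E) & +1 & -98 & 392 & 196 & -1
\end{array}
\]
In every row we have $\lambda_U\kappa=-2\sigma\mu_U$ and $s\mu_U\ge1$. We let $T_j$ end at the point
near $z$ where it meets $U_{\sigma j}$.

\begin{claim}\label{cl:envelope}
For each of these five pairs, $T_j$ ends at $x^*=x_U+\eps\kappa j+O(\eta^2)$, and it crosses every
$U_i$ with $i\ne\sigma j$ exactly once.
\end{claim}

\begin{proof}
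In all five cases $\nu_T=0$. For $x=x_U+t$ with $t$ small, we have
\[
f_{T,j}(x)-f_{U,\sigma j}(x)=(m_T-m_U)\,t+\eps\lambda_Tj\,(x_U-x_T)+O(\eta|t|+\eta^2).
\]
So this difference vanishes at $t=\eps\kappa j+O(\eta^2)$. We substitute this into~\eqref{eq:diff} and
use $\lambda_U\kappa=-2\sigma\mu_U$:
\begin{align*}
f_{U,i}(x^*)-f_{U,\sigma j}(x^*)
&=\eps^2(i-\sigma j)\bigl(\lambda_U\kappa j+\mu_U(i+\sigma j)\bigr)+O(\eta^3)\\
&=\eps^2\mu_U(i-\sigma j)^2+O(\eta^3).
\end{align*}
For $i\neq\sigma j$, the first term multiplied by $s$ is at least $\eps^2$. By~\eqref{eq:small} it
dominates the error term. Now apply~\eqref{eq:rule}.
\end{proof}

Next we treat the pair $(B,C)$. Both ends of $B$ lie on $C$, and $B$ is below $C$ between them. We let
the right end of $B_j$ lie on $C_{\pi(j)}$. We let its left end lie on the graph of the auxiliary
function $f_{C,\pi(j)-1/2}$, which is not a curve of the family.

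\begin{claim}\label{cl:perm}
The curve $B_j$ crosses every $C_i$ with $i\ne\pi(j)$ exactly once, and it meets $C_{\pi(j)}$ only in
its right endpoint.
\end{claim}

\begin{proof}
The side is $-1$ at both ends. By~\eqref{eq:diff}, the value $f_{C,i}(x)$ strictly decreases with $i$
near $x=8$, and it strictly increases with $i$ near $x=-10$. By~\eqref{eq:rule}, near its right end
$B_j$ crosses the curves $C_i$ with $i>\pi(j)$ and misses those with $i<\pi(j)$. Near its left end it
crosses the curves $C_i$ with $i<\pi(j)$ and misses all the others.
\end{proof}

The last pair is $(E,R)$. We let the right end of $E_j$, near $x=16$, lie on $R_j$.

\begin{claim}\label{cl:second}
The curve $E_j$ crosses every $R_i$ with $i\ne j$ exactly once, and it meets $R_j$ only in its right
endpoint.
\end{claim}

\begin{proof}
Near $x=16$ the side is $-1$, and $f_{R,i}(x)$ strictly increases with $i$. So in this place $E_j$
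crosses the curves $R_i$ with $i<j$ and misses those with $i>j$. Near the origin, we have
\[
f_{R,i}(x)=\eps i\,(x-12)+O(\eta^2),\qquad
f_{E,j}(x)=-x-4\eps\,(j+\tfrac12)(x+4)+O(\eta^2).
\]
These two lines meet at $x=12\eps i-16\eps(j+\frac12)+O(\eta^2)$. By Claim~\ref{cl:envelope} for the
pair $(R,A)$, the curve $R_i$ starts at $x=-4\eps i+O(\eta^2)$. The first of these numbers minus the
second one is
\[
16\,\eps\,(i-j-\tfrac12)+O(\eta^2).
\]
By~\eqref{eq:small}, this is positive if $i>j$ and negative if $i\le j$. Hence, near the origin, $E_j$
crosses the curves $R_i$ with $i>j$ and misses all the others.
\end{proof}

We have shown that any two curves have exactly one common point, and that the pairs which do not cross
are those in the statement. The sides of $C_j\to R_j$ and $E_j\to R_j$ are as required. It remains to
check that a point of contact, say an end of $T_j$ on a copy of $U$, lies on no third curve. It is on
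no other copy of $T$, because it is far from the centre of $T$. It is on no other copy of $U$, by the
claims. A third template comes close only at the origin, and the proof of Claim~\ref{cl:second} shows
that no $E_j$ passes through the left end of any $R_i$.

Finally, every endpoint and bend is obtained by solving a linear equation whose coefficients have
$O(\log(q+1))$ bits. So the construction takes polynomial time.
\end{proof}

\section{The \texorpdfstring{$k$}{k}-clique problem is hard with one bend}\label{sec:hard}

We are ready to describe the reduction. The bundle of $R_j$ holds the pairs allowed by a constraint.
The first entry of a pair is encoded in the height of its curve, where it can be bounded from above
and from below. The second entry is encoded in the two ends of the curve. The other bundles carry
inequalities from the ends of one constraint to the heights of others.

\begin{theorem}\label{thm:reduction}
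Given an instance of binary CSP with $q$ constraints and the domain $[N]$, we can compute in
polynomial time a nearly straight family of at most $2qN^2+10qN$ curves with the following properties.
Its intersection graph $G$ is $12q$-colourable, and the cliques of size $12q$ in $G$ are in bijection
with the satisfying assignments.
\end{theorem}

\begin{proof}
Choose a permutation $\rho$ of $J$ whose cycles are the sets of occurrences of the variables. Let
$\Gamma$ be the touching family of Lemma~\ref{lem:family} for the permutation $\pi(j)=\rho(-j)$. We
define a bundle graph $G$ on $\Gamma$.

For $\gamma=R_j$, let $X_\gamma=S_j$, and let the \emph{value} of a pair $(u,w)\in S_j$ be $w$. For
every other curve, let $X_\gamma=[N]$, and let the value of a number be the number itself. Each curve
$\gamma'$ other than the curves $R_j$ is the target of exactly one contact $\gamma\to\gamma'$. Let $s$
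be its side.
\begin{itemize}
\item If $\gamma'$ is a copy of $A$, $B$, or $C$, put $h(b)=sb$ and
$t_{\gamma\gamma'}(a)=s\,(\operatorname{value}(a)-\frac12)$. Then~\eqref{eq:adj} says that
$b\ge\operatorname{value}(a)$.
\item If $\gamma'$ is a copy of $D$ or $E$, put $h(b)=-sb$ and
$t_{\gamma\gamma'}(a)=-s\,(\operatorname{value}(a)+\frac12)$. Then~\eqref{eq:adj} says that
$b\le\operatorname{value}(a)$.
\end{itemize}
On $X_{R_j}$ we put $h(u,w)=u+w/(N+1)$. This function is injective, and $u<h(u,w)<u+1$.
\begin{itemize}
\item For the contact $C_j\to R_j$, which has side $+1$, put $t_{C_jR_j}(a)=a$. Then~\eqref{eq:adj}
says that $u\ge a$.
\item For the contact $E_j\to R_j$, which has side $-1$, put $t_{E_jR_j}(a)=a+1$. Then~\eqref{eq:adj}
says that $u\le a$.
\end{itemize}
No threshold equals a height in the bundle that it refers to. By Lemma~\ref{lem:bundle}, we can compute
a nearly straight family that represents $G$. It has the stated size, and the $12q$ sets $X_\gamma$
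form a colouring of $G$.

A clique of size $12q$ takes exactly one vertex from each $X_\gamma$. For such a selection, denote the
elements chosen for $R_j,A_j,B_j,C_j,D_j,E_j$ by $(u_j,w_j),a_j,b_j,c_j,d_j,e_j$. The selection is a
clique if and only if the inequalities of all the contacts hold. These inequalities can be written as
\begin{equation}\label{eq:chain}
u_i\le e_i\le d_{-i}\le w_{-i}\le a_{-i}\le b_{-i}\le c_{\rho(i)}\le u_{\rho(i)}
\qquad\text{for all } i\in J .
\end{equation}

Suppose that~\eqref{eq:chain} holds, and fix a variable $v$. The occurrences of $v$ form a cycle of
$\rho$. So their chains in~\eqref{eq:chain} join into one closed chain of inequalities, and all its
terms are equal. Call the common value $\varphi(v)$. For every $j\in J$ we get $u_j=\varphi(v_j)$ and
$w_j=\varphi(v_{-j})$. Since $(u_j,w_j)\in S_j$, the assignment $\varphi$ satisfies all the
constraints. Every chosen number appears in~\eqref{eq:chain}, so $\varphi$ determines the clique.

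Conversely, let $\varphi$ be a satisfying assignment. For each $j\in J$, put
$u_j=c_j=e_j=\varphi(v_j)$ and $w_j=a_j=b_j=d_j=\varphi(v_{-j})$. Then $(u_j,w_j)\in S_j$,
and~\eqref{eq:chain} holds with equality everywhere. So we obtain a clique of size $12q$ whose
assignment is $\varphi$.
\end{proof}

\begin{theorem}\label{thm:main}
The $k$-clique problem is \Wone-complete on intersection graphs of nearly straight families, even if
the family is given. Under ETH, it cannot be solved in time $f(k)\,n^{o(k/\log k)}$, where $n$ is the
number of curves.
\end{theorem}

\begin{proof}
The problem is a special case of $k$-clique, which is \Wone-complete~\cite{CFK15}. For hardness, take a
graph with the vertex set $[N]$ and an integer $\ell\ge2$. Introduce $\ell$ variables, and require the
values of any two of them to be adjacent. This instance of binary CSP has $\binom{\ell}{2}$
constraints, and it is satisfiable if and only if the graph has an $\ell$-clique. So
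Theorem~\ref{thm:reduction} gives a parameterized reduction with $k=12\binom{\ell}{2}$.

In Theorem~\ref{thm:reduction} we have $k=12q$ and $n\le12qN^2$. An algorithm with running time
$f(k)\,n^{o(k/\log k)}$ would therefore solve binary CSP in time $f'(q)\,N^{o(q/\log q)}$ for some
computable $f'$. This contradicts Lemma~\ref{lem:marx}.
\end{proof}

When the domain has constant size, the number of curves is linear in the number of constraints.

\begin{corollary}\label{cor:exp}
Under ETH, a maximum clique among $n$ nearly straight curves cannot be found in time $2^{o(n)}$.
\end{corollary}

\begin{proof}
Under ETH, the $3$-colourability of graphs with $q$ edges cannot be decided in time
$2^{o(q)}$~\cite{IPZ01}. This is a binary CSP with $q$ constraints and $N=3$, so
Theorem~\ref{thm:reduction} produces at most $48q$ curves.
\end{proof}

The logarithm in Theorem~\ref{thm:main} is inherited from Lemma~\ref{lem:marx}, and any better bound
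for binary CSP in terms of $q$ carries over. Curves with many bends might allow a direct argument.
Also, our construction uses many different slopes.

\begin{problem}
Does ETH rule out the running time $f(k)\,n^{o(k)}$ for the $k$-clique problem on string graphs?
\end{problem}

\begin{problem}
Is the $k$-clique problem \FPT\ for axis-parallel one-bend curves?
\end{problem}

\section{Approximation}\label{sec:gap}

Here we show that a clique which meets almost all the bundles gives an assignment which satisfies
almost all the constraints.

\begin{lemma}\label{lem:gap}
Suppose that every variable has at most $\Delta$ occurrences and that every assignment violates at
least $r$ constraints. Then the graph $G$ of Theorem~\ref{thm:reduction} satisfies
$\omega(G)\le12q-r/(2\Delta)$.
\end{lemma}

\begin{proof}
Let $K$ be a clique that misses exactly $m$ of the sets $X_\gamma$, so that $|K|=12q-m$. Call a
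variable $v$ \emph{good} if $K$ meets all the sets that appear in the chains~\eqref{eq:chain} for the
occurrences $i$ of $v$. The set of $R_j$ appears only for the variables $v_j$ and $v_{-j}$, and every
other set appears for just one variable. So at most $2m$ variables are not good.

For a good variable $v$, the closed chain of inequalities holds, and we define $\varphi(v)$ as in the
proof of Theorem~\ref{thm:reduction}. We give the other variables arbitrary values. If $v_j$ and
$v_{-j}$ are both good, then $(\varphi(v_j),\varphi(v_{-j}))=(u_j,w_j)\in S_j$. Hence $\varphi$
violates at most $2m\Delta$ constraints, and $m\ge r/(2\Delta)$.
\end{proof}

The \emph{Parameterized Inapproximability Hypothesis} (PIH) of Lokshtanov, Ramanujan, Saurabh, and
Zehavi~\cite{LRSZ20} states the following for some constant $\beta>0$. No algorithm with running time
$f(q)\,N^{O(1)}$ distinguishes satisfiable instances of binary CSP from instances in which every
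assignment violates at least $\beta q$ constraints. Guruswami, Lin, Ren, Sun, and Wu~\cite{GLRSW24}
derived PIH from ETH.

\begin{theorem}\label{thm:gap}
Under PIH, there is a constant $\xi>0$ such that no algorithm with running time $f(k)\,n^{O(1)}$
distinguishes nearly straight families with $\omega=k$ from those with $\omega\le(1-\xi)k$.
\end{theorem}

\begin{proof}
We use the degree reduction of Dinur~\cite[Section~4]{Din07}. In polynomial time, it turns an instance
of binary CSP with $q$ constraints into one with the same domain, with $q'=O(q)$ constraints, and with
at most $\Delta$ occurrences of each variable, where $\Delta$ is an absolute constant. It preserves
satisfiability, and it decreases the least possible fraction of violated constraints by at most an
absolute constant factor. So the gap $\beta$ becomes a constant gap $\beta'>0$.

Apply Theorem~\ref{thm:reduction} to the new instance, and let $k=12q'$. If the instance is
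satisfiable, then $\omega(G)=k$. In the other case, Lemma~\ref{lem:gap} gives
$\omega(G)\le\bigl(1-\beta'/(24\Delta)\bigr)k$.
\end{proof}

In our graphs, each bundle is completely joined to all but at most four other bundles. So a constant
fraction of the bundles can always be met by one clique, and a larger gap needs a different
construction.

\begin{problem}
Can the clique number of a string graph be approximated within some constant factor in \FPT\ time?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BGM20}
\'E.~Bonnet, N.~Grelier, and T.~Miltzow.
Maximum clique in disk-like intersection graphs.
In \emph{FSTTCS}, 2020. arXiv:2003.02583.

\bibitem{BR19}
\'E.~Bonnet and P.~Rz\k{a}\.zewski.
Optimality program in segment and string graphs.
\emph{Algorithmica}, 81, 2019. arXiv:1712.08907.

\bibitem{CCL13}
S.~Cabello, J.~Cardinal, and S.~Langerman.
The clique problem in ray intersection graphs.
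\emph{Discrete Comput. Geom.}, 50(3):771--783, 2013.

\bibitem{CTVZ21}
S.~Chaplick, M.~T\"opfer, J.~Voborn\'ik, and P.~Zeman.
On $H$-topological intersection graphs.
\emph{Algorithmica}, 83, 2021. arXiv:1608.02389.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and
S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Din07}
I.~Dinur.
The PCP theorem by gap amplification.
\emph{J. ACM}, 54(3), 2007.

\bibitem{FP14}
J.~Fox and J.~Pach.
Applications of a new separator theorem for string graphs.
\emph{Combin. Probab. Comput.}, 23:66--74, 2014.

\bibitem{FGO15}
M.~C. Francis, D.~Gon\c{c}alves, and P.~Ochem.
The maximum clique problem in multiple interval graphs.
\emph{Algorithmica}, 71:812--836, 2015.

\bibitem{GRU83}
M.~C. Golumbic, D.~Rotem, and J.~Urrutia.
Comparability graphs and intersection graphs.
\emph{Discrete Math.}, 43:37--46, 1983.

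\bibitem{GLRSW24}
V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu.
Parameterized Inapproximability Hypothesis under ETH.
In \emph{STOC}, 2024. arXiv:2311.16587.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63:512--530, 2001.

\bibitem{KMPS24}
Karthik C.~S., D.~Marx, M.~Pilipczuk, and U.~Souza.
Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof.
In \emph{SOSA}, 2024. arXiv:2311.05913.

\bibitem{KMMN22}
J.~M. Keil, D.~Mondal, E.~Moradi, and Y.~Nekrich.
Finding a maximum clique in a grounded 1-bend string graph.
\emph{J. Graph Algorithms Appl.}, 26(4):553--575, 2022.

\bibitem{KN90}
J.~Kratochv\'il and J.~Ne\v{s}et\v{r}il.
INDEPENDENT SET and CLIQUE problems in intersection-defined classes of graphs.
\emph{Comment. Math. Univ. Carolin.}, 31(1):85--93, 1990.

\bibitem{Lee17}
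J.~R. Lee.
Separators in region intersection graphs.
In \emph{ITCS}, 2017.

\bibitem{LRSZ20}
D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi.
Parameterized complexity and approximability of directed odd cycle transversal.
In \emph{SODA}, 2020.

\bibitem{Mar06}
D.~Marx.
Parameterized complexity of independence and domination on geometric graphs.
In \emph{IWPEC}, pages 154--165, 2006.

\bibitem{Mar10}
D.~Marx.
Can you beat treewidth?
\emph{Theory Comput.}, 6:85--112, 2010.

\bibitem{MP15}
D.~Marx and M.~Pilipczuk.
Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams.
In \emph{ESA}, 2015.

\bibitem{MS14}
D.~Marx and A.~Sidiropoulos.
The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for
$d$-dimensional geometric problems.
In \emph{SoCG}, 2014.

\bibitem{MP92}
M.~Middendorf and F.~Pfeiffer.
The max clique problem in classes of string-graphs.
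\emph{Discrete Math.}, 108:365--372, 1992.

\end{thebibliography}

\end{document}
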